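\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of Polynomial Lower Bounds for Non-Commutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, over every field, an $n$-variate non-commutative polynomial whose coefficient matrix $M_f^{d/2,d/2}$ has full rank requires at least $nd/6$ non-scalar product gates.

This contains the $\Omega(d\sqrt n)$ bound of Raz~\cite{Raz26a} and matches the tight $\Omega(nd)$ bound of Shastri and Willumsgaard~\cite{SW26}. Both earlier proofs analyze paths in the circuit. Ours adds the gates one at a time and rests on a single inequality: a multiplication increases a certain sequence of ranks by no more than Pascal's rule, $r_b\mapsto r_b+r_{b-1}$.
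\end{abstract}

\section{Introduction}

A non-commutative arithmetic circuit builds a linear combination of words out of variables and field elements, using sums and ordered products. The classical way to measure such a polynomial $f$ is due to Nisan~\cite{Nis91}. Cut each word into a prefix of length $a$ and a suffix of length $b$, and arrange the coefficients of $f$ in an $n^a\times n^b$ matrix $M_f^{a,b}$. Nisan showed that if $M_f^{d/2,d/2}$ has full rank, then formulas for $f$ have size $n^{\Omega(d)}$.

For circuits, the same hypothesis was long known to give only $\Omega(d\log n)$. In 2026, Raz~\cite{Raz26a} raised this to $\Omega(d\sqrt n)$ non-scalar product gates. Concurrently, Shastri and Willumsgaard~\cite{SW26} obtained $\Omega(nd)$.

\subsection{Motivation}

Exponential lower bounds for particular non-commutative polynomials have since been proved with much heavier tools (see~\cite{Raz26b}, which also reports independent work of Liu and of Sra). They do not subsume the full-rank theorem, which applies to every polynomial of full rank, including some that have small circuits. That theorem determines what Nisan's criterion can say about circuits, and it deserves a proof as direct as the one for formulas.

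\subsection{Our Results}

We prove that full rank forces at least $nd/6$ non-scalar product gates, for every field, every $n\geq2$ and every even $d\geq 2$ (Theorem~\ref{thm:1}). This implies Theorem~1 of~\cite{Raz26a}, in the same model and under the same hypothesis. The proof occupies Subsections~\ref{sub:sum}--\ref{sub:analysis} and uses only elementary linear algebra. The order of the bound is due to~\cite{SW26}; our contribution is the proof.

Raz's reduction carries the bound over to circuits over free non-commutative rings. We include that step for completeness (Corollary~\ref{cor:1}).

\subsection{Related Work}

Raz~\cite{Raz26a} first brings the circuit to a normal form. He then selects a path from the output towards a leaf, sorting the children of sum gates by rank, and balances the rank lost along the path against the number of gates next to it.

The simplest earlier proof that we know of, and the closest to ours, is that of Shastri and Willumsgaard~\cite{SW26}, which builds on~\cite{Sha26}. It passes to two sets of variables, constructs a spanning set at every gate, and identifies the members of these sets with products along paths. It then expands those products over subsets of their factors and estimates a sum of binomial coefficients in two cases. We replace these steps by one rank inequality, Lemma~\ref{lem:product}, and a one-line induction. The two proofs have a common source: iterating our lemma over $s$ gates gives $\sum_{k\leq b}\binom sk$, the bound of~\cite[Lemma~4.1]{SW26}, and the usefulness of separating a factor from its constant term is seen in both~\cite{Raz26a} and~\cite{SW26}.

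The matrices that we use are truncated Hankel matrices, and Equation~\eqref{eq:split} is a form of the product rule for left quotients. Both are standard in the theory of rational series~\cite{BR11}. A measure of all the gates together, followed gate by gate, was used for homogeneous circuits by Chatterjee and Hrube\v{s}~\cite{CH23}.

\subsection{Proof Outline}

Take all the polynomials computed so far and stack their coefficient matrices, allowing every non-empty prefix and every suffix of length at most $b$. Let $r_b$ be the rank of the stack. Linear operations do not change $r_b$. The rows of a product $gh$ are combinations of old rows, up to an error that involves only shorter suffixes of $g$. So a multiplication adds at most $r_{b-1}$ to $r_b$.

It follows that a multiplication increases $\max_b\, r_b/(n/2)^b$ by a factor of at most $1+2/n$. This quantity is at most $1$ at the leaves and at least $2^{d/2}$ at the end, so there are $\Omega(nd)$ multiplications.

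\section{Preliminaries}

\subsection{Non-Commutative Polynomials}

Fix a field $\F$ and variables $X=\{x_1,\ldots,x_n\}$. The ring $\F\langle X\rangle$ consists of the finite $\F$-linear combinations of words over $X$. We write $\eps$ for the empty word, $|w|$ for the length of a word $w$, and $g[w]$ for the coefficient of $w$ in a polynomial $g$. Multiplication is given by
\[
(gh)[w]\;=\;\sum_{w=pq}g[p]\,h[q],
\]
where the sum ranges over the ways to cut $w$ into two, possibly empty, words.

\subsection{Arithmetic Circuits}

A circuit over a ring $R$ is a directed acyclic graph with a designated output node. Each leaf carries a variable or an element of $R$. Each other node is either a sum gate, with any number of children, or a product gate, with a left and a right child.

A \emph{non-commutative circuit over $\F$} is a circuit over $\F$ whose nodes are evaluated in $\F\langle X\rangle$. A product gate in it is \emph{scalar} if one of its children computes an element of $\F$, and \emph{non-scalar} otherwise.

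A circuit over a non-commutative ring $R$ computes a function $R^n\to R$, obtained by assigning ring elements to the variables and evaluating the nodes in $R$.

\section{Lower Bounds for Non-Commutative Circuits}

\subsection{Notation}

For a polynomial $g$, the matrix $M_g^{a,b}$ has a row for each word $u$ of length $a$, a column for each word $w$ of length $b$, and entries $g[uw]$. The matrix $H_g^b$ has the same entries $g[uw]$, but has a row for \emph{every non-empty} word $u$ and a column for every word $w$ of length \emph{at most} $b$.

For a set $S$ of polynomials and $b\geq0$, let
\[
r_b(S)\;=\;\dim\,\operatorname{span}\big\{\text{rows of }H_g^b\;:\;g\in S\big\},
\]
and put $r_{-1}(S)=0$.

\subsection{Statement of Theorem~\ref{thm:1}}

\begin{theorem}\label{thm:1}
Let $n\geq2$, and let $d\geq2$ be even. Suppose that $f\in\F\langle X\rangle$ is computed by a non-commutative circuit over $\F$ with $s$ non-scalar product gates. If $M_f^{d/2,d/2}$ has full rank, then $s\geq nd/6$.
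\end{theorem}

This is optimal up to the constant. Put $P_0=1$ and $P_k=\sum_{i=1}^n x_iP_{k-1}x_i$. Nisan's palindrome polynomial $P_{d/2}$ is computed by this recursion with at most $nd$ products, and its matrix $M^{d/2,d/2}$ is a permutation matrix.

\subsection{The Rank at a Sum Gate}\label{sub:sum}

The matrix $H_g^b$ is linear in $g$. Hence, adding to $S$ a linear combination of its members leaves every $r_b(S)$ unchanged. This covers sum gates and scalar product gates.

\subsection{The Rank at a Product Gate}

\begin{lemma}\label{lem:product}
For all $g,h\in S$ and $b\geq0$,
\[
r_b\big(S\cup\{gh\}\big)\;\leq\;r_b(S)+r_{b-1}(S).
\]
\end{lemma}

\begin{proof}
When $uw$ is cut in two, the second piece is either longer than $w$, or empty, or a non-empty suffix of $w$. Thus, the entries of $H_{gh}^b$ are
\begin{equation}\label{eq:split}
(gh)[uw]\;=\;\sum_{\substack{u=pq\\ q\neq\eps}}g[p]\,h[qw]\;+\;h[\eps]\,g[uw]\;+\;\underbrace{\sum_{\substack{w=pq\\ q\neq\eps}}g[up]\,h[q]}_{E(u,w)}.
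\end{equation}
For fixed $u$, the first two terms form a linear combination of \emph{rows} of $H_h^b$ and $H_g^b$. So the dimension grows by at most the rank of the matrix $E$.

If $b=0$, then $E=0$. Otherwise, every $p$ in the last sum has $|p|\leq b-1$, so each \emph{column} of $E$ is a linear combination of columns of $H_g^{b-1}$. Hence $\rank E\leq\rank H_g^{b-1}\leq r_{b-1}(S)$.
\end{proof}

\subsection{Analysis}\label{sub:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Start with the set $S$ of polynomials at the leaves, and add the polynomials computed by the gates one by one, children before parents. We claim that as long as exactly $j$ non-scalar product gates have been added,
\begin{equation}\label{eq:invariant}
r_b(S)\;\leq\;\left(\tfrac n2\right)^b\left(1+\tfrac2n\right)^j\qquad\text{for all } b.
\end{equation}
At the start, all members of $S$ have degree at most $1$, so only the column $w=\eps$ can be non-zero and $r_b(S)\leq1$. Sum gates and scalar product gates change neither side. A non-scalar product gate preserves~\eqref{eq:invariant} by Lemma~\ref{lem:product}, since
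\[
\left(\tfrac n2\right)^b+\left(\tfrac n2\right)^{b-1}\;=\;\left(\tfrac n2\right)^b\left(1+\tfrac2n\right).
\]

At the end, $j=s$ and $f\in S$. Since $M_f^{d/2,d/2}$ is a submatrix of $H_f^{d/2}$,
\[
n^{d/2}\;\leq\;r_{d/2}(S)\;\leq\;\left(\tfrac n2\right)^{d/2}e^{2s/n}.
\]
That is, $2^{d/2}\leq e^{2s/n}$, and so $s\geq\frac{\ln2}{4}\,nd\geq nd/6$.
\end{proof}

\section{Lower Bounds for Arithmetic Circuits over Rings}

Let $Z$ be a set of at least two variables, disjoint from $X$, and let $R=\F\langle Z\rangle$. The argument in this section is Raz's~\cite[Section~4]{Raz26a}. Where he substitutes powers of $n$ distinct variables, we substitute $n$ distinct words of equal length, so that two variables suffice.

\begin{lemma}\label{lem:ring}
Suppose that $f\in\F\langle X\rangle$ and $g\in\F\langle Z\cup X\rangle$ take the same value whenever $x_1,\ldots,x_n$ are replaced by elements of $R$. Then $g[v]=f[v]$ for every word $v$ over $X$.
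\end{lemma}

\begin{proof}
Take $D\geq n$ larger than the degree of $g$. Let $\sigma$ be the substitution that fixes $Z$ and sends $x_1,\ldots,x_n$ to distinct words of length $D$ over $Z$. Then $\sigma(g)=\sigma(f)$, and $\sigma$ is injective on words over $X$.

A word of $g$ that contains $m>0$ letters from $Z$ has $m<D$, and its image has length $m$ modulo $D$. This image cannot be $\sigma(v)$, whose length is a multiple of $D$. The coefficient of $\sigma(v)$ is therefore $g[v]$ in $\sigma(g)$, and it is $f[v]$ in $\sigma(f)$.
\end{proof}

\subsection{From Fields to Rings}

\begin{corollary}\label{cor:1}
Let $n\geq2$, let $d\geq2$ be even, and let $f\in\F\langle X\rangle$ be such that $M_f^{d/2,d/2}$ has full rank. Every circuit over $R$ for the function $f:R^n\to R$ has at least $nd/6$ product gates.
\end{corollary}

\begin{proof}
Evaluate the circuit formally in $\F\langle Z\cup X\rangle$, and let $g$ be its output. By Lemma~\ref{lem:ring}, the homomorphism that sets all variables of $Z$ to $0$ maps $g$ to $f$. Applying this homomorphism to the leaves gives a non-commutative circuit over $\F$ for $f$, with the same gates. Now apply Theorem~\ref{thm:1}.
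\end{proof}

\end{document}
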